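\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\QD}{\mathbb{Q}(\sqrt{-D})}

\title{Larger central values of class group $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\delta<1$, we show that almost every field $\QD$ has a class group character $\chi$ with
\[
L(1/2,\chi)\ge \exp\left(\delta\sqrt{\frac{\log D\log\log\log D}{\log\log D}}\right).
\]
This was known on average over $D$ for $\delta<\frac14$. Under GRH we relax the constraint that the trivial character imposes on the resonance method, and allow any $\delta<\sqrt{6/5}$.
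\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of
\[
M_D=\max_{\chi\ne\chi_0}L(1/2,\chi),
\]
where $-D<0$ is a fundamental discriminant and $\chi$ runs over the nontrivial characters of the class group of $\QD$. The heuristics of Farmer, Gonek and Hughes \cite{FGH} suggest that $\log M_D$ has order $\sqrt{\log D\log\log D}$. The known lower bounds, here and in similar families, are on the smaller scale
\[
\cV(X)=\sqrt{\frac{\log X\log_3X}{\log_2X}},
\]
where $\log_k$ is the logarithm iterated $k$ times.

Bondarenko and Seip \cite{BS1,BS2} reached this scale for the Riemann zeta function, following work of Soundararajan \cite{S} and Aistleitner \cite{A}. De la Bret\`eche and Tenenbaum \cite{BT} then proved that $\log|\zeta(1/2+it)|$ reaches $(\sqrt2+o(1))\cV(T)$ on $[1,T]$, and obtained the constant $1$ for central values of Dirichlet $L$-functions of prime modulus. For quadratic Dirichlet $L$-functions under GRH, the constant $\frac12$ of Darbar and Maiti \cite{DM} was raised to $1$ by Dong, Wang, Zhang and Zhao \cite{DWZZ1}; see also \cite{DL}. Class group $L$-functions were treated by Campos-Vargas \cite{CV}, who showed that the geometric mean of $M_D$ over $X\le D\le 2X$ is at least $\exp(\delta\cV(X))$ for every $\delta<\frac14$.

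Our main result multiplies this exponent by four and applies to almost every individual field.

\begin{thm}\label{main}
Let $\delta<1$. Then
\begin{equation}\label{goal}
M_D\ge\exp(\delta\cV(X))
\end{equation}
for all but $O\big(X\exp(-\log X/(\log_2X)^2)\big)$ of the $N_X$ fundamental discriminants $-D$ with $X\le D\le2X$. Moreover, for large $X$ the product over all $N_X$ of them satisfies
\[
\Big(\prod_{X\le D\le 2X}M_D\Big)^{1/N_X}\ge\exp(\delta\cV(X)).
\]
\end{thm}

In particular \eqref{goal} holds for almost all prime discriminants. In our argument a resonator with $X^\theta$ terms produces the constant $2\sqrt\theta$. The class group has room for any $\theta<\frac12$, so the natural target is $\sqrt2$. However, the trivial character contributes about $D^{1/4}$ to the approximate functional equation, and this forces $\theta<\frac14$. This is the \emph{trivial character constraint} of \cite{CV}. Under GRH we can do without the approximate functional equation and take any $\theta<\frac3{10}$. We also reach the target $\sqrt2$ at a point whose distance from $1/2$ is far below the mean spacing of the zeros. Put
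\[
\xi_D=\exp\big(-(\log D)^{1/3}\big),\qquad M_D^+=\max_{\chi\ne\chi_0}L(1/2+\xi_D,\chi).
\]

\begin{thm}\label{grh}
Assume GRH for the class group $L$-functions of imaginary quadratic fields, including their Dedekind zeta functions. Then Theorem \ref{main} holds for every $\delta<\sqrt{6/5}$. With the same bound for the number of exceptions, $M_D^+\ge\exp(\delta\cV(X))$ for every $\delta<\sqrt2$.
\end{thm}

The exceptions are fields in which too few small primes split. A zero-free half-plane limits both their number and the loss in each of them.

\begin{thm}\label{every}
Let $\frac12\le\vartheta<1$, and suppose that no Dirichlet $L$-function vanishes for $\Re s>\vartheta$. Then the number of exceptions to \eqref{goal} is $O(X^{\vartheta+\epsilon})$ for every $\delta<1$ and $\epsilon>0$. Moreover, as $-D$ runs over all negative fundamental discriminants,
\[
M_D\ge\exp\Bigg(\Big(\sqrt{\log(1/\vartheta)}+o(1)\Big)\sqrt{\frac{\log D}{\log_2D}}\Bigg).
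\]
\end{thm}

The hypothesis with $\vartheta=\frac78$ is the main result of the recent preprint \cite{O}, which we use nowhere else. With that input there are $O(X^{7/8+\epsilon})$ exceptions, and the last bound holds for every field with the constant $\sqrt{\log(8/7)}=0.365\ldots$. A bound of this shape with an unspecified constant is stated under GRH in \cite{CV}.

All three theorems come from an estimate for a single field, which plays the role of \cite[Theorem 2]{CV}.

\begin{thm}\label{technical}
For a fundamental discriminant $-D$ with $X\le D\le2X$, let $\cP$ be the set of primes in $\big(\log X(\log_2X)^2,\ \exp((\log_2X)^2)\big]$ that split in $\QD$. Suppose that
\[
S_D:=\sum_{p\in\cP}\frac{2}{p\log(p/\log X)}\ge\frac1{(\log_2X)^2}.
\]
Then, uniformly in $D$ as $X\to\infty$,
\[
\log M_D\ge(1+o(1))\sqrt{S_D\log X}.
\]
If the Riemann hypothesis holds for all class group $L$-functions of $\QD$, including its Dedekind zeta function, then
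\[
\log M_D\ge\big(\sqrt{6/5}+o(1)\big)\sqrt{S_D\log X},\qquad
\log M_D^+\ge\big(\sqrt2+o(1)\big)\sqrt{S_D\log X}.
\]
\end{thm}

One factor of two over \cite{CV} comes from a longer range of primes, with weights fitted to the field. The other comes from the fact that conjugate prime ideals are inverse to each other in the class group. Because of this, a first moment of $L(1/2,\chi)$ already contains the full GCD sum that \cite{BT} obtains from a second moment. For Theorem \ref{grh} we insert into the resonance sum a weight that is negative whenever $L(s,\chi)$ has a zero too close to $1/2$, but whose Dirichlet coefficients are all nonnegative.

We do not reach $\sqrt2$ at the central point itself, and we do not prove \eqref{goal} for every field. In our approach the first is obstructed only by possible zeros extremely close to $1/2$. The second would require many split primes of size $(\log D)^{1+o(1)}$, which GRH is not known to provide.

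\section{Technical preliminaries}

Throughout, $X$ is large and $X\le D\le2X$. We write
\[
\ell=\log X,\qquad\lambda=\log\ell,\qquad I=(\ell\lambda^2,e^{\lambda^2}],\qquad j_p=\log(p/\ell).
\]
Thus $2\log\lambda\le j_p\le\lambda^2$ for $p\in I$. Implied constants may depend on parameters that have been fixed. The class group $\cC$ has order $h_D\ge X^{1/2-o(1)}$, by Siegel's theorem. Since $\chi(\bar\fa)=\overline{\chi(\fa)}$, a sum $\sum_\fa c(\fa)\chi(\fa)$ is real whenever its coefficients are real and $c(\fa)=c(\bar\fa)$.

For $\chi\neq\chi_0$, the function $\Lambda(s,\chi)=(\sqrt D/2\pi)^s\Gamma(s)L(s,\chi)$ is entire of order one and invariant under $s\mapsto1-s$. This gives the following standard formula; see \cite[Lemmas 1 and 2]{CV}.

\begin{lemma}\label{afe}
Let $W(x)=\pi^{-1/2}\int_x^\infty t^{-1/2}e^{-t}\,dt$ and
\[
G(\chi)=2\sum_{\fa\ne0}\frac{\chi(\fa)}{\sqrt{N\fa}}\,W\Big(\frac{2\pi N\fa}{\sqrt D}\Big).
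\]
Then $G(\chi)=L(1/2,\chi)$ for $\chi\ne\chi_0$, and $G(\chi_0)\ll D^{1/4}\log D$. Also $M_D\ge1$ for all large $D$.
\end{lemma}

\begin{proof}
For the identity, move the integral of $\Lambda(1/2+u,\chi)/u$ from $\Re u=2$ to $\Re u=-2$ and apply the functional equation. The bound for $G(\chi_0)$ holds because at most $d(n)$ ideals have norm $n$. Finally, orthogonality gives
\[
\frac1{h_D}\sum_{\chi\ne\chi_0}L(1/2,\chi)\ge2W(2\pi/\sqrt D)-\frac{G(\chi_0)}{h_D}=2-o(1).\qedhere
\]
\end{proof}

We record two estimates for primes. By the prime number theorem, for $\ell\lambda^2\le x\le\ell^{O(1)}$,
\begin{equation}\label{pnt}
\sum_{x<p\le e^{\lambda^2}}\frac1{pj_p}\sim\int_{\log x}^{\lambda^2}\frac{du}{u(u-\lambda)}\sim\frac1\lambda\log\frac{\log x}{\log x-\lambda}.
\end{equation}
Hence $S_0:=\sum_{p\in I}1/(pj_p)\sim(\log\lambda)/\lambda$. It follows that $\ell S_0\sim\cV(X)^2$ and $S_D\le2S_0=o(1)$.

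Next, let $\chi_{-D}=(\frac{-D}{\cdot})$. If $L(s,\chi_{-D})$ has no zeros with $\Re s>\vartheta$, where $\frac12\le\vartheta<1$, then its nontrivial zeros lie in $1-\vartheta\le\Re s\le\vartheta$. The explicit formula truncated at height $x$ \cite[Chapter 19]{D} then gives
\begin{equation}\label{chiprimes}
\sum_{p\le x}\chi_{-D}(p)\log p\ll x^\vartheta\ell(\log x)^2\qquad(x\ge\ell^2).
\end{equation}

The last preliminary says that $S_D$ is rarely much smaller than $S_0$.

\begin{lemma}\label{split}
Fix $\eta>0$. We have $S_D\ge(1-2\eta)S_0$ for all but $O(X\exp(-\ell/\lambda^2))$ values of $D$. Under the hypothesis of Theorem \ref{every}, there are $O(X^{\vartheta+\epsilon})$ exceptions.
\end{lemma}

\begin{proof}
For an integer $d\ge1$ put $H(d)=\sum_{p\in I}(\frac{-d}p)/(pj_p)$. At most $\ell$ primes of $I$ divide $D$, and $1/(pj_p)\le1/(\ell\lambda^2)$ on $I$. Hence
\[
S_D=S_0+H(D)+O(\lambda^{-2}),
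\]
and it suffices to bound the number $E$ of $d\le2X$ with $|H(d)|>\eta S_0$.

Let $k=o(\ell)$ be a positive integer, and expand $\sum_{d\ge1}e^{-d/X}H(d)^{2k}$ as a sum over primes $p_1,\dots,p_{2k}$. If $n=p_1\cdots p_{2k}$ is a square, the primes can be matched in equal pairs. These terms therefore contribute at most
\[
X\Big(2k\sum_{p\in I}(pj_p)^{-2}\Big)^k\le X\Big(\frac{2kS_0}{\ell\lambda^2}\Big)^k.
\]
The other terms contribute at most $S_0^{2k}E_k$, where $E_k$ is the maximum of $|\sum_d\psi(d)e^{-d/X}|$ over nonprincipal characters $\psi$ of modulus $n\le e^{2k\lambda^2}$. Since $\lambda S_0\to\infty$, division by $(\eta S_0)^{2k}$ gives
\[
E\ll X\lambda^{-k}+X^{o(1)}E_k.
\]
For $k=\lfloor\ell/(4\lambda^2)\rfloor$, periodicity and partial summation give $E_k\le\sqrt X$. This proves the first claim.

For the second, assume $\vartheta+\epsilon<1$ and take $k=\lceil\ell/\log\lambda\rceil$. Then $X\lambda^{-k}\le1$ and $\log n\le\ell\lambda^2$. In a zero-free half-plane, Littlewood's argument with the Borel--Carath\'eodory and three circles theorems (as in \cite[\S14.2]{T}) gives
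\[
\log L(\vartheta+\epsilon/2+it,\psi)\ll\big(\log(n(2+|t|))\big)^{1-c}
\]
for some $c=c(\vartheta,\epsilon)>0$. So $L(s,\psi)\ll X^{o(1)}(2+|t|)$ on this line. Moving the integral in
\[
\sum_{d\ge1}\psi(d)e^{-d/X}=\frac1{2\pi i}\int_{(2)}L(s,\psi)\Gamma(s)X^s\,ds
\]
to that line shows that $E_k\ll X^{\vartheta+\epsilon/2+o(1)}$.
\end{proof}

\section{The resonance method}

In this section we fix $D$ with $S:=S_D\ge\lambda^{-2}$.

\subsection{Setup}
For each $p\in\cP$ write $(p)=\fp\bar\fp$. To a vector $v\in\Omega:=\{-1,0,1\}^{\cP}$ we attach the ideal
\[
\fa(v)=\prod_{v_p=1}\fp\prod_{v_p=-1}\bar\fp.
\]
Distinct vectors give distinct ideals. Since $[\bar\fp]=[\fp]^{-1}$, we have $[\fa(v+e)]=[\fa(v)][\fa(e)]$ whenever $v$, $e$ and $v+e$ all lie in $\Omega$.

Let $f\ge0$ be a function on $\Omega$ with $\sum_vf(v)^2=1$, and let $\cM\subset\Omega$. We pass to the class group by the device of \cite{BS1}, in the form used in \cite{CV}:
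\[
r(\cA)=\Bigg(\sum_{\substack{v\in\cM\\ [\fa(v)]=\cA}}f(v)^2\Bigg)^{1/2},\qquad
\mu(\chi)=\frac1{h_D}\Big|\sum_{\cA\in\cC}r(\cA)\chi(\cA)\Big|^2.
\]
Orthogonality and the Cauchy--Schwarz inequality give
\begin{equation}\label{mass}
\sum_\chi\mu(\chi)\le1,\qquad\mu(\chi_0)\le\frac{|\cM|}{h_D}.
\end{equation}
For every nonzero ideal $\fa$,
\begin{equation}\label{positive}
\widehat\mu(\fa):=\sum_\chi\mu(\chi)\chi(\fa)=\sum_{\cA\in\cC}r(\cA)r(\cA[\fa])\ge0.
\end{equation}
If $e\in\Omega$, the map $v\mapsto v+e$ is injective and multiplies the class by $[\fa(e)]$. Applying Cauchy--Schwarz within each class, we get
\begin{equation}\label{correlation}
\widehat\mu(\fa(e))\ge\sum_{\substack{v,w\in\cM\\ w-v=e}}f(v)f(w).
\end{equation}

\subsection{Parameters}
Fix $0<\theta<\theta'<\frac12$, and put
\[
\kappa=\frac{2\theta\ell}{S},\qquad q_p=\frac{\kappa}{pj_p^2}\quad(p\in\cP).
\]
These weights have the shape introduced in \cite{BS1}, with a normalization that depends on the field. For large $X$ we have $\ell\le\kappa\le\ell\lambda^2$, and so $e^{-j_p}j_p^{-2}\le q_p\le j_p^{-2}$. Therefore, uniformly in $p$,
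\begin{equation}\label{q}
q_p=o(1),\qquad\log(2/q_p)\le(1+o(1))j_p,\qquad\text{and}\qquad\sum_{p\in\cP}q_pj_p=\theta\ell.
\end{equation}
We choose
\[
f(v)^2=\prod_{v_p=0}(1-q_p)\prod_{v_p\ne0}\frac{q_p}2,\qquad
\cM=\{v\in\Omega:f(v)^2\ge X^{-\theta'}\}.
\]
Then $\sum_vf(v)^2=1$, which forces $|\cM|\le X^{\theta'}$. By \eqref{mass},
\begin{equation}\label{trivial}
\mu(\chi_0)\le X^{\theta'-1/2+o(1)}.
\end{equation}

Let $\cN$ be the set of ideals $\fa(e)$ with $e\in\Omega$ and $\log N\fa(e)\le\ell^{0.51}$. Write $\omega(\fa)$ for the number of prime ideals dividing $\fa$.

\begin{prop}\label{resonator}
Uniformly for $0<\alpha\le1$,
\[
\sum_{\fa\in\cN}\frac{\alpha^{\omega(\fa)}\widehat\mu(\fa)}{\sqrt{N\fa}}\gg\exp\big((2+o(1))\alpha\sqrt{\theta\ell S}\big).
\]
\end{prop}

\begin{proof}
We view the untruncated sum as a probability distribution on pairs; a similar view is taken in \cite[\S2.4]{DWZZ2}. Give each pair $(v,w)\in\Omega^2$ with $w-v\in\Omega$ the weight
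\[
f(v)f(w)\frac{\alpha^{\omega(\fa(w-v))}}{\sqrt{N\fa(w-v)}}.
\]
Call the pair \emph{good} if $v,w\in\cM$ and $\fa(w-v)\in\cN$. By \eqref{correlation}, the sum in the proposition is at least the total weight of the good pairs.

The weight factors over $\cP$. At a prime $p$, the three choices with $v_p=w_p$ have total weight $1$. The four choices $(0,\pm1)$ and $(\pm1,0)$ have total weight $\alpha b_p$, where
\[
b_p=\sqrt{\frac{8q_p(1-q_p)}p}=(1+o(1))\frac{\sqrt{8\kappa}}{pj_p}.
\]
We have $b_p/q_p\le j_p\sqrt{8/\kappa}=o(1)$ and $\sum_pb_p=(2+o(1))\sqrt{\theta\ell S}$. So all pairs together have weight
\[
\prod_{p\in\cP}(1+\alpha b_p)=\exp\big((2+o(1))\alpha\sqrt{\theta\ell S}\big).
\]

Choose a pair at random with probability proportional to its weight. It remains to show that it is good with probability $\gg1$. Put
\[
J=2\sum_{p\in\cP}q_p+\sum_{p:\,(v_p,w_p)\ne(0,0)}\log(2/q_p).
\]
Since $1-q_p\ge e^{-2q_p}$, both $f(v)^2$ and $f(w)^2$ are at least $e^{-J}$. The event $(v_p,w_p)\ne(0,0)$ has probability at most $q_p+b_p=(1+o(1))q_p$. By \eqref{q}, the mean of $J$ is at most $(\theta+o(1))\ell$. Markov's inequality shows that $J\le\theta'\ell$, and hence $v,w\in\cM$, with probability at least $1-\theta/\theta'-o(1)$.

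Similarly, $v_p\ne w_p$ with probability at most $b_p$. So the mean of $\log N\fa(w-v)$ is at most $\lambda^2\sum_pb_p\ll\lambda^2\sqrt\ell$. By Markov's inequality again, $\fa(w-v)\in\cN$ with probability $1-o(1)$.
\end{proof}

\subsection{Relaxing the trivial character constraint}
In this subsection we assume the Riemann hypothesis for all class group $L$-functions of $\QD$. We replace $G(\chi)$ by a shorter Dirichlet polynomial $Y(\chi)F(\chi)^2$ with nonnegative coefficients. The factor $Y$ is positive only if $L(s,\chi)$ has few zeros near $1/2$. For such $\chi$, the factor $F^2$ is bounded in terms of a small power of the $L$-value.

The first factor is built from the one-level density, which Fouvry and Iwaniec \cite{FI} computed for this family. The use of this density to exclude central zeros is classical (see \cite{OS}). Radziwi\l\l\ and Soundararajan \cite{RS} used it to obtain central values of typical size. Here we have no asymptotic formula for the density weighted by $\mu$, but the inequality supplied by \eqref{positive} points in the direction we need.

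Fix $0<A<1$ and $B>1/A-1/2$. Set $\xi=0$ if $B<2$, and $\xi=\xi_D$ otherwise.

\begin{lemma}\label{detector}
There is a real-valued Dirichlet polynomial $Y(\chi)=\sum_\fa y(\fa)\chi(\fa)$ with
\[
y(\fa)\ge0,\qquad y((1))\gg1,\qquad Y(\chi_0)\le X^{A/2+o(1)},
\]
such that $Y(\chi)\le B$ for all $\chi\ne\chi_0$. If $\chi\ne\chi_0$ and $Y(\chi)>0$, then $L(1/2+\xi,\chi)>0$ and
\begin{equation}\label{growth}
|L(1/2+1/\ell+it,\chi)|\le L(1/2+\xi,\chi)\exp\big(O(\lambda^2\ell^{1/3}+\lambda^2\ell|t|)\big)\qquad(|t|\le\tfrac12).
\end{equation}
\end{lemma}

\begin{proof}
For $\Delta\ge1$, let $\phi_\Delta(t)=\big(\frac{\sin(\Delta t/2)}{\Delta t/2}\big)^2$ and
\[
P_\Delta(\chi)=\frac2\Delta\sum_{\fp}\sum_{\nu\ge1}\frac{\chi(\fp^\nu)\log N\fp}{(N\fp)^{\nu/2}}\Big(1-\frac{\nu\log N\fp}\Delta\Big)_+,
\]
where $\fp$ runs over all prime ideals. For $\chi\ne\chi_0$, let $1/2+i\gamma$ run over the zeros of $\Lambda(s,\chi)$, with multiplicity. The explicit formula \cite[Theorem 5.12]{IK}, which extends to $\phi_\Delta$ by smoothing its Fourier transform, reads
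\begin{equation}\label{explicit}
\sum_\gamma\phi_\Delta(\gamma)=a_\Delta-P_\Delta(\chi).
\end{equation}
Here
\[
a_\Delta=\frac1\pi\int_{-\infty}^\infty\phi_\Delta(t)\Big(\log\frac{\sqrt D}{2\pi}+\Re\frac{\Gamma'}\Gamma(1/2+it)\Big)dt=\frac{\ell+O(1)}\Delta
\]
does not depend on $\chi$.

Let $\Delta_k=2^{-k}A\ell$ for $0\le k\le k_0$, where $k_0\ll\lambda$ is determined by $1\le\Delta_{k_0}<2$. Put $\beta_0=1$ and $\beta_k=2^{-k}\lambda^{-2}$ for $k\ge1$. For every $\chi$, including $\chi_0$, define
\[
Y(\chi)=B-\sum_{k=0}^{k_0}\beta_k\big(a_{\Delta_k}-P_{\Delta_k}(\chi)\big).
\]
The coefficients at prime powers are nonnegative and vanish for norms above $X^A$, and a trivial estimate gives $Y(\chi_0)\le X^{A/2+o(1)}$. Also $\sum_k\beta_ka_{\Delta_k}=1/A+o(1)$.

An inert prime $p$ generates a principal prime ideal of norm $p^2$, on which every $\chi$ equals $1$. We move the terms of $P_{\Delta_0}$ belonging to these ideals into the constant term. Using Mertens' estimate, together with \eqref{chiprimes} for the primes beyond $\ell^4$, we have
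\[
\sum_{\substack{p\le x\\ p\text{ inert}}}\frac{\log p}p=\frac12\log x+O(\lambda)\qquad(x\ge1).
\]
The terms that we moved therefore add up to
\[
\frac2{\Delta_0}\Big(\int_0^{\Delta_0/2}\Big(1-\frac{2u}{\Delta_0}\Big)du+O(\lambda)\Big)=\frac12+o(1).
\]
Thus $y((1))=B-1/A+1/2+o(1)\gg1$.

Now let $\chi\ne\chi_0$. The sums \eqref{explicit} are nonnegative, so $Y(\chi)\le B$. Suppose that $Y(\chi)>0$. Then $\sum_\gamma\phi_{\Delta_k}(\gamma)<B/\beta_k$ for each $k$. Let $n(u)$ count the zeros with $|\gamma|\le u$. Since $\phi_\Delta(t)\ge\frac12$ for $|t|\le2/\Delta$, we obtain
\begin{equation}\label{count}
n(u)\ll\lambda^2+\lambda^2\ell u\qquad(0\le u\le1).
\end{equation}
The zeros are symmetric about $1/2$, and a zero at $1/2$ has even order. Each zero therefore satisfies $2\phi_{\Delta_0}(\gamma)<B$. If $B<2$, this forces $|\gamma|\gg1/\ell$, and the term $\lambda^2$ in \eqref{count} can be omitted. For $u\ge1$ we use the standard bound $n(u)\ll u\log(Du)$.

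By Hadamard's theorem, $\Lambda(1/2+z,\chi)=cz^{n(0)}\prod_{\gamma>0}(1+z^2/\gamma^2)$. Here $c>0$, as one sees by taking $z$ real and large. Hence $L(1/2+\xi,\chi)>0$. For $z=1/\ell+it$ with $|t|\le\frac12$, put $\rho=|z|$, so that $\xi\le\rho\le1$. Then
\[
\log\frac{|\Lambda(1/2+z,\chi)|}{\Lambda(1/2+\xi,\chi)}
\le\frac12\sum_\gamma\log\frac{\gamma^2+\rho^2}{\gamma^2+\xi^2}
=\int_0^\infty n(u)\Big(\frac u{u^2+\xi^2}-\frac u{u^2+\rho^2}\Big)du.
\]
The term $\lambda^2$ in \eqref{count} is needed only when $\xi=\xi_D$, and then it contributes $O(\lambda^2\log(\rho/\xi))=O(\lambda^2\ell^{1/3})$. For the remaining terms we bound the bracket by $\rho^2/(u(u^2+\rho^2))$. They contribute $O(\lambda^2\ell\rho)$ from $u\le1$ and $O(\ell\rho^2)$ from $u\ge1$. Passing from $\Lambda$ to $L$ changes the ratio by a bounded factor, and \eqref{growth} follows.
\end{proof}

The second factor comes from a convolution formula, in the spirit of \cite{BS2}, applied to a small power of $L(s,\chi)$.

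\begin{lemma}\label{power}
Let $\alpha=\ell^{-0.45}$. There is a real-valued Dirichlet polynomial $F(\chi)$ with nonnegative coefficients such that:
\begin{enumerate}
\item[(i)] $F(\chi_0)\le X^{o(1)}$;
\item[(ii)] the coefficient of each $\fa\in\cN$ in $F^2$ is $(1+o(1))\alpha^{\omega(\fa)}/\sqrt{N\fa}$;
\item[(iii)] if $\chi\ne\chi_0$ and $Y(\chi)>0$, then $F(\chi)^2\ll1+L(1/2+\xi,\chi)^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=\lfloor\ell^{2/3}\rfloor$, $T=\ell^{1/4}$ and $U=T\sqrt m\sim\ell^{7/12}$. Let $K(t)$ be the multiple of $(\sin(Tt)/(Tt))^{2m}$ with integral $1$. The normalizing factor is $O(U)$, as one sees by integrating over $|t|\le1/U$. We have $\sin x/x\le e^{-x^2/6}$ for $|x|\le1$, and $|\sin x/x|\le\min(0.85,1/|x|)$ for $|x|\ge1$. Hence
\begin{equation}\label{kernel}
K(t)\ll
\begin{cases}
Ue^{-U^2t^2/3}&\text{if }|t|\le1/T,\\
e^{-m/4}(1+|t|)^{-4}&\text{if }|t|>1/T.
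\end{cases}
\end{equation}
The transform $\widehat K(u)=\int K(t)e^{-iut}\,dt$ is a positive multiple of the $2m$-fold convolution of the indicator function of $[-T,T]$. So it is nonnegative and vanishes for $|u|>2mT$. By \eqref{kernel},
\[
0\le1-\widehat K(u)\le\frac{u^2}2\int t^2K(t)\,dt\ll\frac{u^2}{U^2}.
\]
In particular $\widehat K(u)=1+o(1)$ for $|u|\le\ell^{0.51}$.

Let $d_{\alpha/2}(\fa)$ be the coefficients of $\prod_\fp(1-(N\fp)^{-s})^{-\alpha/2}$. They lie in $[0,1]$, and equal $(\alpha/2)^{\omega(\fa)}$ on squarefree ideals. Define
\[
F(\chi)=\sum_{\fa\ne0}\frac{d_{\alpha/2}(\fa)\chi(\fa)}{(N\fa)^{1/2+1/\ell}}\,\widehat K(\log N\fa).
\]
Property (i) holds because $mT=o(\ell)$. An ideal $\fa\in\cN$ has $2^{\omega(\fa)}$ ordered factorizations into two ideals. Each contributes $(1+o(1))(\alpha/2)^{\omega(\fa)}/\sqrt{N\fa}$ to its coefficient in $F^2$, which gives (ii).

For $\chi\ne\chi_0$, the branch of $L(s,\chi)^{\alpha/2}$ defined by the Euler product is holomorphic for $\Re s>1/2$. In that region the convexity bound gives $L(s,\chi)\ll D(1+|\Im s|)$. We have
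\[
F(\chi)=\int_{-\infty}^\infty L(1/2+1/\ell+it,\chi)^{\alpha/2}K(t)\,dt.
\]
To see this, move the contour to $\Im t=-1$, expand the Dirichlet series, and move the contour back in each term. By \eqref{kernel}, the range $|t|>1/T$ contributes $O(e^{\alpha\ell-m/4})=o(1)$. If $Y(\chi)>0$, then by \eqref{growth} the remaining range contributes
\[
\ll L(1/2+\xi,\chi)^{\alpha/2}\int_{-\infty}^\infty U\exp\Big(O\big(\alpha\lambda^2\ell^{1/3}+\alpha\lambda^2\ell|t|\big)-\frac{U^2t^2}3\Big)dt.
\]
The integral is bounded, since $\alpha\lambda^2\ell^{1/3}=o(1)$ and $\alpha\lambda^2\ell=\lambda^2\ell^{0.55}=o(U)$. This proves (iii).
\end{proof}

\section{Proofs of Theorems \ref{main}--\ref{technical}}

We first prove the estimate for a single field, and then insert what we know about split primes.

\begin{proof}[Proof of Theorem \ref{technical}]
For the unconditional bound, fix $0<\theta<\theta'<\frac14$. By Lemma \ref{afe},
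\[
\sum_{\chi\ne\chi_0}\mu(\chi)L(1/2,\chi)=2\sum_{\fa\ne0}\frac{\widehat\mu(\fa)}{\sqrt{N\fa}}W\Big(\frac{2\pi N\fa}{\sqrt D}\Big)-\mu(\chi_0)G(\chi_0).
\]
The last term is $o(1)$ by \eqref{trivial}. By \eqref{positive} we may keep only the ideals in $\cN$, for which the factor $W$ is $1+o(1)$. Proposition \ref{resonator} with $\alpha=1$, together with \eqref{mass}, now gives
\[
M_D\gg\exp\big((2+o(1))\sqrt{\theta\ell S}\big).
\]
Since $\ell S\ge\ell/\lambda^2\to\infty$, the implied constant can be absorbed into the $o(1)$. Letting $\theta$ tend to $\frac14$ proves the first claim.

For the conditional bounds, fix $A$ and $B$ as in Lemma \ref{detector}, and fix $0<\theta<\theta'<(1-A)/2$. Let $\alpha=\ell^{-0.45}$. All coefficients of $Y$ and $F$ are nonnegative. By \eqref{positive}, we may bound $\sum_\chi\mu(\chi)Y(\chi)F(\chi)^2$ from below by keeping only the constant term of $Y$ and the terms of $F^2$ indexed by $\cN$. Lemma \ref{power}(ii) and Proposition \ref{resonator} then give
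\begin{equation}\label{final}
\sum_\chi\mu(\chi)Y(\chi)F(\chi)^2\gg\exp\big((2+o(1))\alpha\sqrt{\theta\ell S}\big).
\end{equation}
The right side tends to infinity, because $\alpha\sqrt{\ell S}\ge\ell^{0.05}/\lambda$.

On the left side, $\chi_0$ contributes at most $X^{\theta'-1/2+A/2+o(1)}=o(1)$. The terms with $Y(\chi)\le0$ are nonpositive. For every other character, $0<Y(\chi)\le B$ and Lemma \ref{power}(iii) applies. By \eqref{mass} and \eqref{final}, there is a character $\chi\ne\chi_0$ with $L(1/2+\xi,\chi)>0$ and
\[
L(1/2+\xi,\chi)^\alpha\gg\exp\big((2+o(1))\alpha\sqrt{\theta\ell S}\big).
\]
As $1/\alpha=o(\sqrt{\ell S})$, it follows that
\[
\log L(1/2+\xi,\chi)\ge(2+o(1))\sqrt{\theta\ell S}.
\]

If $A>\frac25$, then $1/A-1/2<2$. We may therefore choose $B<2$, so that $\xi=0$. Letting $A$ tend to $\frac25$ and $\theta$ to $\frac3{10}$ gives the constant $\sqrt{6/5}$ for $M_D$. If instead $A$ is small and $B=1/A$, then $\xi=\xi_D$. Letting $A$ tend to $0$ and $\theta$ to $\frac12$ gives the constant $\sqrt2$ for $M_D^+$.
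\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{grh}]
Fix a small $\eta>0$. Outside the exceptional set of Lemma \ref{split}, we have $S_D\ge\lambda^{-2}$ and
\[
S_D\log X\ge(1-2\eta+o(1))\cV(X)^2.
\]
If $\eta$ is small enough in terms of $\delta$, Theorem \ref{technical} gives all the claims about individual fields.

For the geometric mean, apply these claims with a slightly larger $\delta$. The exceptional fields number $o(N_X)$, since $N_X\gg X$, and each of them has $M_D\ge1$ by Lemma \ref{afe}. Multiplying the bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
The bound for the number of exceptions follows as above from the second part of Lemma \ref{split}.

For the other claim, take $X=D$ and fix $b>1/(1-\vartheta)$. By \eqref{chiprimes}, there is a $c>0$ such that $\sum_{p\le x}\chi_{-D}(p)\log p\ll x\ell^{-c}$ for $\ell^b\le x\le e^{\lambda^2}$. We discard the primes up to $\ell^b$ and treat the ramified primes as in Lemma \ref{split}. Partial summation and \eqref{pnt} give
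\[
S_D\ge\sum_{\ell^b<p\le e^{\lambda^2}}\frac{1+\chi_{-D}(p)}{pj_p}-O(\lambda^{-2})=\frac{1+o(1)}\lambda\log\frac b{b-1}.
\]
So Theorem \ref{technical} applies to every large $D$. As $b$ tends to $1/(1-\vartheta)$, the ratio $b/(b-1)$ tends to $1/\vartheta$, and the result follows.
\end{proof}

\end{document}
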